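# CENTRAL LIMIT THEOREMS FOR INHOMOGENEOUS DIOPHANTINE APPROXIMATION WITH A FIXED MATRIX

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a fixed real $m\times n$ matrix and let $x$ be uniformly distributed on the torus. We prove a central limit theorem, a law of the iterated logarithm and an almost sure invariance principle for the number of integer solutions of $|Aq+p-x|<\psi(|q|)$ with $0<|q|<T$. These hold for almost every $A$ whenever $\psi$ is monotone and satisfies a growth condition whose exponent is optimal. They also hold for every badly approximable $A$ when $\psi(t)=\kappa t^{-n/m}$ or $\psi(t)=o(t^{-n/m})$, provided the expected count is unbounded. This extends a theorem of Beck on quadratic irrationals to all dimensions, and gives a Gaussian form of Kurzweil's characterization of bad approximability.

## 1. Introduction

A classical question, going back to Kronecker, is how well a point $x\in\mathbb T^m$ can be approximated by the points $Aq$, where $A$ is a given real $m\times n$ matrix and $q\in\mathbb Z^n$. Fix arbitrary norms on $\mathbb R^m$ and $\mathbb R^n$, both written $|\cdot|$, and a non-increasing function $\psi:(0,\infty)\to(0,\infty)$. We study the counting function
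$$N_T(A,x)=\#\{(p,q)\in\mathbb Z^m\times\mathbb Z^n:\ |Aq+p-x|<\psi(|q|),\ 0<|q|<T\}.$$
For every $A$, its mean over $x\in\mathbb T^m$ is
$$\Psi(T)=\sum_{0<|q|<T}v(q),\qquad v(q)=\operatorname{Vol}\{y\in\mathbb R^m:|y|<\psi(|q|)\}.$$
If $\Psi$ is bounded, then almost every $x$ has finitely many solutions. **We assume throughout that $\Psi(T)\to\infty$.**

Kurzweil [Ku] proved that $A$ is *badly approximable*, meaning that $\inf_{q\ne0}|q|^{n/m}\operatorname{dist}(Aq,\mathbb Z^m)>0$, if and only if for every such $\psi$ almost every $x$ has infinitely many solutions. Zero–one laws for an arbitrary fixed $A$ were found by Fuchs and Kim [FK] for $m=n=1$, and recently by Kim and Neckrasov [KN] in all dimensions for dyadically regular $\psi$. For a given $\psi$ and almost every pair $(A,x)$, the work of Cassels [Ca1, Chap. VII] and Schmidt [Sc] gives
$$N_T(A,x)=\Psi(T)+O\big(\Psi(T)^{1/2+\epsilon}\big)\qquad(\epsilon>0).\tag{1.1}$$
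See also Chaika and Constantine [CC] for rotations and interval exchanges.

Formula (1.1) is a law of large numbers, so one expects a central limit theorem behind it. Such theorems are known when *the matrix is random*. For $\psi(t)=\kappa t^{-n/m}$, Dolgopyat, Fayad and Vinogradov [DFV] treated a random shift and, for $m+n\ge3$, the shift $0$ and almost every fixed shift. Weighted versions, further shifts and a weak invariance principle are due to Björklund and Gorodnik [BG], Aggarwal and Ghosh [AG], Aggarwal, Das and Ghosh [ADG], and Li [Li]. These proofs rest on mixing in a space of lattices, and so they average over $A$.

In Kurzweil's setting the matrix is fixed and only $x$ is random. For $n=1$ this is the shrinking target problem for a single toral translation; see the survey [DF]. The only Gaussian law that we know of in this setting is due to Beck [Be1, Be2], who proved a central limit theorem and a law of the iterated logarithm for quadratic irrationals, with $m=n=1$ and $\psi(t)=\kappa/t$. Our goal is to treat typical matrices and all badly approximable matrices, for all $m,n\ge1$.

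Let $\sigma_A(T)^2$ be the variance of $N_T(A,\cdot)$ on $\mathbb T^m$. We call the pair $(A,\psi)$ *Gaussian* if $\sigma_A(T)^2\asymp\Psi(T)$ for large $T$ and the following three statements hold for $x$ uniform on $\mathbb T^m$. First,
$$\frac{N_T(A,x)-\Psi(T)}{\sigma_A(T)}\Longrightarrow N(0,1).\tag{1.2}$$
Second, for almost every $x$ and both signs,
$$\limsup_{T\to\infty}\ \pm\frac{N_T(A,x)-\Psi(T)}{\sigma_A(T)\sqrt{2\log\log\Psi(T)}}=1.\tag{1.3}$$
Third, on an extension of the probability space there is a standard Brownian motion $W$ such that, for some $\epsilon_0>0$, almost surely
$$N_T(A,x)-\Psi(T)=W\big(\sigma_A(T)^2\big)+O\big(\Psi(T)^{1/2-\epsilon_0}\big).\tag{1.4}$$

**Theorem 1.1.** *Suppose that for some $\delta\in(0,1/2]$,*
$$t^n\psi(t)^m\ll\Psi(t)^{1/2-\delta}\qquad(t\to\infty).\tag{1.5}$$
*Then there is $\epsilon_0>0$ such that, for almost every $A$, the pair $(A,\psi)$ is Gaussian and $\sigma_A(T)^2=\Psi(T)+O(\Psi(T)^{1-\epsilon_0})$.*

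If $\psi(t)^m=t^{-n}(\log t)^\gamma$ for large $t$, the theorem applies for $-1\le\gamma<1$. The next result shows that the exponent $1/2$ in (1.5) cannot be increased.

**Theorem 1.2.** *Let $\psi(t)^m=t^{-n}(\log t)^\gamma$ for large $t$, with $\gamma>1$. Then for almost every $A$, the quotient $(N_T-\Psi(T))/\Psi(T)^{1/2}$ tends to $0$ in $L^2(\mathbb T^m)$ along the sequence $T=2^{km/n}$.*

Our third theorem concerns individual matrices.

**Theorem 1.3.**

*i) If $A$ is badly approximable and $\psi(t)=o(t^{-n/m})$, then $(A,\psi)$ is Gaussian and $\sigma_A(T)^2\sim\Psi(T)$. If $A$ is not badly approximable, then $(A,\psi)$ fails to be Gaussian for some such $\psi$.*

*ii) If $A$ is badly approximable and $\psi(t)=\kappa t^{-n/m}$ with $\kappa>0$, then $(A,\psi)$ is Gaussian. In particular, $\sigma_A(T)^2\asymp\log T$.*

**Remarks.**

1) Theorem 1.1 determines the exact size of the error in (1.1) for all $\psi$ satisfying (1.5). Integrating over $A$ also extends the central limit theorem of [DFV] for random pairs $(A,x)$ to all these $\psi$.

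2) By Theorem 1.3 i), the null set in Theorem 1.1 must depend on $\psi$.

3) Theorem 1.3 applies to explicit matrices, such as $A=(2^{1/3},2^{2/3})$ and its transpose.

4) We do not treat the borderline case $\gamma=1$, or other normalizations for $\gamma>1$.

We cut the counting region into tiles along a diagonal flow, and control the unbounded tile counts by a height function and $L^p$ bounds. This scheme is used for random lattices in [DFV], [BG] and [Ho]. Since mixing is not available for a fixed matrix, we need another source of independence. The count in an early tile is almost constant on small cubes. The count in a late tile is almost invariant under the translations $x\mapsto x+Au$ with $u$ short, and these translations are equidistributed among the small cubes.

Section 2 makes this precise, and Section 3 contains the $L^p$ bounds. In Section 4 we obtain a criterion for a fixed matrix, using the block and martingale method of Philipp and Stout [PS]. Section 5 proves Theorems 1.1 and 1.2, the main point being a strong law for the variance as a function of $A$. Section 6 proves Theorem 1.3, where the main point is a lower bound for the variance.

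## 2. Preliminaries

Put $d=m+n$ and $Q_t=2^{tm/n}$. We write $|\cdot|_\infty$ for the maximum norm, $\|\cdot\|_p$ for the norm of $L^p(\mathbb T^m)$, and $\mathbb E$ for integration over $A\in\mathbb T^{mn}$. The letter $c$ denotes small positive constants depending only on $m$ and $n$. Implied constants may depend on $m$, $n$, the norms and $\psi$. In statements about almost every $A$ or about a badly approximable $A$, they may also depend on $A$, and in almost sure statements they may be random.

### 2.1. Reformulation in Terms of Tiles

Let
$$\Lambda_0=\{(Aq+p,q):(p,q)\in\mathbb Z^d\},\qquad a=\operatorname{diag}(2I_m,2^{-m/n}I_n),\qquad\Lambda_k=a^k\Lambda_0.$$
The function $N_T$ counts the points of $\Lambda_0-(x,0)$ in a region which we cut into the tiles
$$\Omega_k=\{(y,s)\in\mathbb R^m\times\mathbb R^n:\ |y|<\psi(|s|),\ Q_k\le|s|<Q_{k+1}\}.$$
A vector of norm $t$, or the number $t$ itself, has *level* $k$ if $Q_k\le t<Q_{k+1}$. The *weight* of level $k$ is $V_k=2^{km}\psi(Q_k)^m$.

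Condition (1.5) gives $V_k\ll(V_0+\dots+V_k)^{1/2}$, and hence $V_k\ll k$. So $V_k$ grows at most polynomially in all three theorems, and $\sum_qv(q)^2<\infty$.

Fix $k_0\ge1$ such that for $k\ge k_0$ there are $\asymp2^{km}$ integer vectors of level $k$, we have $\psi(Q_k)\le1$, and the ball of radius $\psi(Q_k)$ injects into $\mathbb T^m$. Lower levels contribute $O(1)$ to $N_T$ and will be ignored. By monotonicity,
$$V_{k+1}\le2^mV_k,\qquad V_{k+1}\ll\sum_{q\text{ of level }k}v(q)\ll V_k.\tag{2.1}$$

A *run* is a finite interval $R$ of levels $k\ge k_0$, and its weight is $w(R)=\sum_{k\in R}V_k$. We write $q\in R$ if the level of $q$ lies in $R$. Let $\chi_q$ be the indicator function of the open ball of radius $\psi(|q|)$ about $0$ in $\mathbb T^m$. Put $\chi_q^R=\chi_q$ for $q\in R$ and $\chi^R_q=0$ otherwise, and define
$$X_R(x)=\sum_q\chi^R_q(x-Aq),\qquad Y_R=X_R-\sum_{q\in R}v(q).$$
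For $R=\{k\}$ we write $X_k$ and $Y_k$.

If $q\ne q'$ and $(A,x)$ is uniform, then $(x-Aq,x-Aq')$ is uniform on $\mathbb T^{2m}$, as observed by Cassels [Ca1, Chap. VII]. Hence, for finitely many $f_q\in L^2(\mathbb T^m)$ with $\sum_q\int f_q=0$,
$$\mathbb E\Big\|\sum_qf_q(\cdot-Aq)\Big\|_2^2=\sum_q\operatorname{Var}f_q.\tag{2.2}$$
In particular, $\mathbb E\|Y_R\|_2^2=\sum_{q\in R}(v(q)-v(q)^2)\ll w(R)$.

For $s\in\mathbb R^n$, let $v_k(s)=v(s)$ if $s$ has level $k$, and $v_k(s)=0$ otherwise.

**Lemma 2.1.** *For $z_q\in\mathbb R^m$ with $|z_q|\le\eta$, and $s\in\mathbb R^n$ with $|s|\ll Q_k$,*
$$\sum_{q\text{ of level }k}\|\chi_q(\cdot+z_q)-\chi_q\|_1\ll\frac{\eta V_k}{\psi(Q_k)}\le\eta\,2^k(1+V_k),\tag{2.3}$$
$$\sum_{q\in\mathbb Z^n}|v_k(q+s)-v_k(q)|\ll\frac{(1+|s|)V_k}{Q_k}.\tag{2.4}$$

*Proof.* Each of the $O(2^{km})$ terms in (2.3) is $O(\eta\psi(Q_k)^{m-1})$. For (2.4), write $v_k=\int_0^\infty\mathbf 1(v_k>\tau)\,d\tau$, where only $\tau\ll Q_k^{-n}V_k$ contributes. Each set $\{v_k>\tau\}$ is a difference of two balls of radius $O(Q_k)$. At most $O((1+|s|)Q_k^{n-1})$ integer points lie within $|s|$ of its boundary. ∎

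### 2.2. The Height Function

The lattice dual to $\Lambda_k$ is
$$\Lambda_k^*=\{(2^{-k}h,\ Q_k(l-A^{\intercal}h)):h\in\mathbb Z^m,\ l\in\mathbb Z^n\}.$$
Let $\alpha_k=\alpha_k(A)$ be the reciprocal of the smallest maximum norm of a non-zero vector of $\Lambda_k^*$. By Minkowski's theorem, $\alpha_k\ge1$.

**Lemma 2.2.** *Let $k\ge0$.*

*i) For $L\ge1$, the set of $A\in\mathbb T^{mn}$ with $\alpha_k>L$ has measure $O(L^{-d})$.*

*ii) The lattice $\Lambda_k$ has a fundamental domain within distance $O(\alpha_k)$ of $0$.*

*iii) If a convex set $K$ lies in a box with sides $L_1,\dots,L_d\gg\alpha_k$, then*
$$\#(\Lambda_k\cap K)=\operatorname{Vol}K+O\big(\alpha_kL_1\cdots L_d/\min_iL_i\big).$$

*Proof.* If $\alpha_k>L$, then some $h\neq0$ with $|h|_\infty<2^k/L$ has $A^\intercal h$ within $1/(LQ_k)$ of $\mathbb Z^n$. There are $O((2^k/L)^m)$ such $h$, and each event has measure $O((LQ_k)^{-n})$. This proves i). By the transference theorem [Ca2, Chap. XI.3], the covering radius of $\Lambda_k$ is $O(\alpha_k)$, so the Voronoi cell proves ii). The error in iii) is then at most the volume of an $O(\alpha_k)$-neighbourhood of $\partial K$. ∎

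For integers $b\ge0$ and $g\ge2d$, put
$$e=\lfloor g/(2d)\rfloor,\qquad\mathcal U=\{1,\dots,\lceil Q_{b+g/2}\rceil\}^n.$$
We call $A$ *$(b,g)$-regular* if $\alpha_{b+e}\le2^{e/2}$. By Lemma 2.2 i), this fails on a set of measure $O(2^{-cg})$. If it holds, then every cube $C\subset\mathbb T^m$ of side $2^{-b}$ satisfies
$$\#\{u\in\mathcal U:Au\in C\}=\#\mathcal U\cdot\operatorname{Vol}(C)\,\big(1+O(2^{-cg})\big).\tag{2.5}$$
Indeed, the left side counts points of $\Lambda_0$ in a box. The image of this box under $a^{b+e}$ has all sides at least $2^e$, so Lemma 2.2 iii) applies.

### 2.3. Separation of Scales

Let $P_b$ be conditional expectation with respect to the partition of $\mathbb T^m$ into dyadic cubes of side $2^{-b}$. For any integrable $G$,
$$\|G-P_bG\|_1\le2^m\sup_{|z|_\infty\le2^{-b}}\|G(\cdot+z)-G\|_1.\tag{2.6}$$

**Lemma 2.3.** *Let $R$ be a run of weight $w$, and let $b,g,\mathcal U$ be as above.*

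*i) If $\max R\le b-g$, then $\|Y_R-P_bY_R\|_1\ll(1+w)2^{-g}$.*

*ii) If $\min R\ge b+g$ and $u\in\mathcal U$, then*
$$\|Y_R(\cdot+Au)-Y_R\|_1\le\sum_q\|\chi^R_{q+u}-\chi^R_q\|_1\ll w2^{-cg}.$$

*iii) If $A$ is $(b,g)$-regular, $p\in\{1,2\}$ and $G\in L^p$, then*
$$\Big\|P_bG-\int G\Big\|_p\ll\max_{u\in\mathcal U}\|G(\cdot+Au)-G\|_p+2^{-cg}\|G\|_1.$$

*Proof.* Part i) follows from (2.6) and (2.3).

For ii), note that $X_R(x+Au)=\sum_q\chi^R_{q+u}(x-Aq)$. The balls are nested, so $\|\chi^R_{q+u}-\chi_q^R\|_1\le\sum_{k\in R}|v_k(q+u)-v_k(q)|$. Now use (2.4).

For iii), let $\bar G$ be the average of $G(\cdot+Au)$ over $u\in\mathcal U$. By (2.5), the mean of $\bar G$ on a dyadic cube $C$ of side $2^{-b}$ is
$$\int G(y)\,\frac{\#\{u\in\mathcal U:Au\in y-C\}}{\#\mathcal U\cdot\operatorname{Vol}C}\,dy=\int G+O(2^{-cg}\|G\|_1).$$
Since $P_b$ is a contraction of $L^p$, the claim follows. ∎

### 2.4. The Criterion of Strassen

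We use two theorems on a sequence $(D_i)$ of martingale differences.

**Theorem 2.4** ([St, Thm. 4.4]). *Let the $D_i$ be square integrable, and let $E_i$ denote conditional expectation given $D_1,\dots,D_{i-1}$. Put $\tau_I=\sum_{i\le I}E_i(D_i^2)$, and let $0<\theta<1$. Suppose that almost surely*
$$\tau_I\to\infty\qquad\text{and}\qquad\sum_i\tau_i^{-\theta}E_i\big(D_i^2\,\mathbf 1(D_i^2>\tau_i^\theta)\big)<\infty.$$
*Then on an extension of the probability space there is a standard Brownian motion $W$ with $\sum_{i\le I}D_i=W(\tau_I)+o(\tau_I^{(1+\theta)/4}\log\tau_I)$ almost surely.*

**Theorem 2.5** (Chow; see [HH, Thm. 2.18]). *Let $1\le p\le2$ and $0<t_i\uparrow\infty$. If $\sum_it_i^{-p}E|D_i|^p<\infty$, then $\sum_{i\le I}D_i=o(t_I)$ almost surely.*

We also use the standard bound on Brownian increments: for $0<\eta<1$, almost surely,
$$W(t')-W(t)=O(t^{1/2-\eta/3})\qquad\text{whenever }|t'-t|\ll t^{1-\eta},\ t\to\infty.\tag{2.7}$$

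## 3. $L^p$ Bounds on the Counting Functions

We need a moment of order greater than $2$, with the correct dependence on the weight. The order $5/2$ works in all dimensions. We begin with a form of the classical overlap estimate of Duffin and Schaeffer [DS].

**Lemma 3.1.** *Let $\rho:\mathbb Z^n\setminus\{0\}\to[0,\infty)$ have finite support, and put $\mu=\sum_r\rho(r)^m$. Let $Z(A)$ be the number of primitive $(p,r)\in\mathbb Z^d$ with $r\ne0$ and $|Ar+p|_\infty<\rho(r)$. Then $\mathbb EZ^{3/2}\le\mathbb EZ^2\ll\mu+\mu^2$.*

*Proof.* The pairs $(p',r')=\pm(p,r)$ contribute at most $2\mathbb EZ\ll\mu$ to $\mathbb EZ^2$. All other pairs of primitive vectors are non-proportional. It suffices to show that, for fixed $r$ and $r'$, they contribute $O(\rho^m\rho'^m)$, where $\rho=\rho(r)$ and $\rho'=\rho(r')$.

If $r$ and $r'$ are linearly independent, this holds because $Ar$ and $Ar'$ are independent and uniform. Otherwise write $r=jr_0$ and $r'=j'r_0$ with $r_0\in\mathbb Z^n$ and $\gcd(j,j')=1$. Then $\theta=Ar_0$ is uniform, and non-proportionality means that $f=j'p-jp'\ne0$.

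The pairs $(p,p')$ with a given $f$ form one orbit under $(p,p')\mapsto(p+jt,p'+j't)$, $t\in\mathbb Z^m$. After unfolding, they contribute the volume of the intersection of two cubes of sides $2\rho/|j|$ and $2\rho'/|j'|$. This intersection is empty unless $|f|_\infty<|j'|\rho+|j|\rho'$. The total over $f\ne0$ is therefore
$$\ll\max(|j'|\rho,|j|\rho')^m\min(\rho/|j|,\rho'/|j'|)^m=\rho^m\rho'^m.\qquad∎$$

**Proposition 3.2.**

*i) If $R$ is a run with $w(R)\ll1$, then $\mathbb E\|Y_R\|_{5/2}^{5/2}\ll1$.*

*ii) If $V_k\ge1$, then $\mathbb E\|Y_k\|_{5/2}^{5/2}\ll V_k^{3/2}$.*

*Proof.* i) It suffices to bound $X_R$. For $q\in R$, let $Z_q(A)$ be the number of $(p,r)$ with
$$r\ne0,\qquad q+r\in R,\qquad|q+r|\le|q|,\qquad|Ar+p|<2\psi(|q+r|).$$
If $q$ is counted by $X_R(x)$, then at most $1+Z_q$ of the counted vectors have norm at most $|q|$. Order the counted vectors by norm, use $X^{5/2}\ll\sum_{j\le X}j^{3/2}$, and integrate in $x$. This gives
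$$\mathbb E\|X_R\|_{5/2}^{5/2}\ll\sum_{q\in R}v(q)\,\mathbb E(1+Z_q)^{3/2}.$$

Write $Z_q=\sum_{j\ge1}Z_{q,j}$ according to $j=\gcd(p,r)$. After division by $j$, Lemma 3.1 applies with
$$\mu\ll\mu_{q,j}:=j^{-m}\sum_{\substack{q'\in R,\ q'\ne q,\ |q'|\le|q|\\ q'\equiv q\ (\mathrm{mod}\ j)}}v(q')\ll1.$$
Hence $\mathbb EZ_{q,j}^{3/2}\ll\mu_{q,j}$.

The sum defining $\mu_{q,j}$ is empty unless $|q|\gg j$. A level $k$ with $Q_k\gg j$ contains $O((Q_k/j)^n)$ vectors in any residue class modulo $j$. Summing first over $q$, we find
$$\sum_{q\in R}v(q)\mu_{q,j}\ll j^{-m}\sum_{q'\in R}v(q')\sum_{k\in R}j^{-n}V_k\ll j^{-d}.$$
Now apply Minkowski's inequality in $L^{3/2}$ of the measure $\sum_{q\in R}v(q)\delta_q\otimes dA$. Since $\sum_jj^{-2d/3}<\infty$, this proves i).

ii) Fix a Schwartz function $\phi\ge0$ on $\mathbb R^d$ with $\phi\ge1$ on $\{|y|\le1,\ |s|\le Q_1\}$ and with Fourier transform supported in $(-1,1)^d$. Poisson summation for $\phi(y/\psi(Q_k),s/Q_k)$ gives $\|Y_k\|_\infty\ll V_k(1+Z)$, where $Z$ counts the non-zero $(h,l)\in\mathbb Z^d$ with
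$$|h|_\infty<1/\psi(Q_k),\qquad|l-A^\intercal h|_\infty<1/Q_k.$$
All of these have $h\ne0$. Split $Z$ according to $j=\gcd(h,l)$ and apply Lemma 3.1 to $A^\intercal$, with $\mu\ll j^{-d}/V_k$. Minkowski's inequality gives $\mathbb EZ^{3/2}\ll1/V_k$.

If $Z=0$, then $\|Y_k\|_{5/2}^{5/2}\ll V_k^{1/2}\|Y_k\|_2^2$. If $Z\ge1$, then $\|Y_k\|_{5/2}^{5/2}\le\|Y_k\|_\infty^{3/2}\|Y_k\|_1\ll V_k^{5/2}Z^{3/2}$. Both bounds have mean $O(V_k^{3/2})$, the first by (2.2). ∎

## 4. An Invariance Principle for a Fixed Matrix

In this section we assume (1.5) and put $\varepsilon=\delta/6$.

### 4.1. Partitioning the Levels

Divide the levels into consecutive runs, called *units*, ending each one as soon as its weight is at least $1$. By (2.1), a unit either is a single level or has weight at most $1+2^m$.

The $i$-th *group* consists of the units with index $j$ in the range $i^{1+\varepsilon}\le j<(i+1)^{1+\varepsilon}$. Let $w_i$ be its weight, and put $U_i=w_1+\dots+w_i$. By (1.5), a unit has weight $O(U^{1/2-\delta})$, where $U$ is the total weight up to and including that unit. So the first $j$ units have total weight between $j$ and $O(j^2)$, and
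$$i\le U_i\ll i^3,\qquad w_i\ll i^\varepsilon U_i^{1/2-\delta}\le U_i^{1/2-5\varepsilon},\qquad U_{i+1}\sim U_i.\tag{4.1}$$

Put $g_i=\lceil i^{\varepsilon/4}\rceil$. From now on $i$ is large, which discards only $O(1)$ levels. The $i$-th group contains $\gg i^{3\varepsilon/4}$ disjoint runs of $2g_i+1$ levels. Omit the first and the last of them, and let the *gap* $R_i'$ be the lightest of the rest. Then
$$w(R_i')\ll i^{-3\varepsilon/4}w_i\ll U_i^{-\varepsilon/4}w_i.\tag{4.2}$$

The *block* $R_i$ is the run strictly between $R_i'$ and $R_{i+1}'$. Let $b_i$ be the middle level of $R_i'$, and let $b_i'$ be a middle level of $R_{i-1}$. Then
$$R_i\subset[b_i+g_i,\ b_{i+1}-g_i],\qquad R_i'\subset[b_i'+g_i,\ b_{i+1}'-g_i].\tag{4.3}$$
This construction does not depend on $A$. Put
$$\xi_i=Y_{R_i},\qquad\xi_i'=Y_{R_i'},\qquad S_I=\sum_{i<I}\|\xi_i\|_2^2.$$

We call $A$ *admissible* if the following conditions hold.

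- **(A1)** For all large $i$, $A$ is both $(b_i,g_i)$-regular and $(b_i',g_i)$-regular.
- **(A2)** $\sum_iU_i^{\varepsilon-5/4}\big(\|\xi_i\|_{5/2}^{5/2}+\|\xi_i'\|_{5/2}^{5/2}\big)<\infty$.
- **(A3)** $\sum_iU_i^{\varepsilon/8-1}\|\xi_i'\|_2^2<\infty$.

**Lemma 4.1.** *The series in (A2) has finite mean over $A$, and almost every $A$ is admissible.*

*Proof.* Condition (A1) follows from the Borel–Cantelli lemma. For the other two we use that $\sum_iw_iU_i^{-1-\eta}<\infty$ for every $\eta>0$. By (2.2) and (4.2), the series in (A3) has finite mean.

By Proposition 3.2, a run $R$ contained in a unit of weight $w$ satisfies $\mathbb E\|Y_R\|_{5/2}^{5/2}\ll w^{3/2}$. The block $R_i$ meets $O(i^\varepsilon)$ units, of total weight at most $w_i+w_{i+1}$. The inequalities of Minkowski and Hölder, with (4.1), give
$$\mathbb E\|\xi_i\|_{5/2}^{5/2}\ll i^\varepsilon(w_i+w_{i+1})^{3/2}\ll(w_i+w_{i+1})\,U_i^{1/4-3\varepsilon/2}.\tag{4.4}$$
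The same bound holds for $\xi_i'$. Hence the series in (A2) has finite mean. ∎

### 4.2. Approximation by Martingales

We call a sequence *negligible* if it is $O_K(i^{-K})$ for every $K$. For example, $2^{-cg_i}$ is negligible.

**Proposition 4.2.** *Let $A$ be admissible, and define $I=I(T)$ by requiring that the level of $T$ lie in $R_I'\cup R_I$. Then*
$$\sigma_A(T)=S_I^{1/2}+O\big(\Psi(T)^{1/2-\varepsilon/16}\big).\tag{4.5}$$
*If moreover $\sigma_A(T)^2\asymp\Psi(T)$, then $(A,\psi)$ is Gaussian.*

*Proof.* By (2.1) and (4.1), $\Psi(T)\asymp U_I$. Define the martingale differences
$$D_i=P_{b_{i+1}}\xi_i-P_{b_i}\xi_i.$$
By (A2), $\|\xi_i\|_{5/2}$ grows at most polynomially. Combine (4.3) and Lemma 2.3 i), ii) with the interpolation inequality
$$\|G\|_2\le\|G\|_1^{1/6}\|G\|_{5/2}^{5/6}.\tag{4.6}$$
This shows that $\|\xi_i-P_{b_{i+1}}\xi_i\|_2$ and $\max_u\|\xi_i(\cdot+Au)-\xi_i\|_2$ are negligible, where $u$ ranges over the set $\mathcal U$ attached to $(b_i,g_i)$. By the Cauchy–Schwarz inequality, so is $\max_u\|\xi_i^2(\cdot+Au)-\xi_i^2\|_1$.

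Now apply Lemma 2.3 iii) to $\xi_i$ with $p=2$, and to $\xi_i^2$ with $p=1$. We conclude that
$$\|\xi_i-D_i\|_2\quad\text{and}\quad\big\|P_{b_i}(D_i^2)-\|\xi_i\|_2^2\big\|_1\quad\text{are negligible.}\tag{4.7}$$

The same argument with $b_i'$ approximates the $\xi_i'$ by martingale differences. So (A3), orthogonality and Theorem 2.5 give
$$\sum_{i<I}\xi_i'=O\big(U_I^{1/2-\varepsilon/16}\big),$$
both in $L^2$ and almost surely.

The vectors $q\in R_I'\cup R_I$ with $|q|<T$ contribute $O(|\xi_I|+|\xi_I'|+w_I+w_{I+1})$ to $N_T-\Psi(T)$, because the counts are non-negative. By (A2) and (4.1), this is $O(U_I^{1/2-2\varepsilon/5})$, again in both senses. Therefore
$$N_T-\Psi(T)=\sum_{i<I}D_i+O\big(U_I^{1/2-\varepsilon/16}\big)\tag{4.8}$$
in $L^2$ and almost surely. Since $\sum_{i<I}\|D_i\|_2^2=S_I+O(1)$, we obtain (4.5).

Suppose now that $\sigma_A(T)^2\asymp\Psi(T)$, so that $S_I\asymp U_I$. The variables $D_j$ with $j<i$ are constant on dyadic cubes of side $2^{-b_i}$. Hence (4.7) remains true with $E_i$ in place of $P_{b_i}$, and $\tau_I=S_{I+1}+O(1)$ almost surely.

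Take $\theta=1-4\varepsilon/5$. The series in Theorem 2.4 is at most $\sum_i\tau_i^{\varepsilon-5/4}E_i|D_i|^{5/2}$, which converges almost surely by (A2). Theorem 2.4, together with (4.5), (4.8) and (2.7), gives (1.4). This implies (1.2).

Finally, $S_{I+1}-S_I\ll S_I^{\theta}$ by (A2). By (2.7), the law of the iterated logarithm for $W$ therefore holds along the times $S_I$. This gives (1.3). ∎

## 5. A Central Limit Theorem for Almost Every Matrix

### 5.1. A Strong Law for the Variance

We keep the notation of Section 4 and regard $\zeta_i(A)=\|\xi_i\|_2^2$ as a function on $\mathbb T^{mn}$. By Jensen's inequality and Lemma 4.1,
$$\sum_iU_i^{\varepsilon-5/4}\,\mathbb E\zeta_i^{5/4}<\infty.\tag{5.1}$$
Let $\mathcal A_i$ be the $\sigma$-algebra on $\mathbb T^{mn}$ generated by the dyadic cubes of side $2^{-\lfloor b_id/n\rfloor}\asymp(2^{b_i}Q_{b_i})^{-1}$.

**Lemma 5.1.** *Both $\zeta_i-\mathbb E(\zeta_i\mid\mathcal A_{i+1})$ and $\mathbb E(\zeta_i\mid\mathcal A_i)-\mathbb E\zeta_i$ are negligible in $L^1(\mathbb T^{mn})$.*

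*Proof.* Replace $A$ by $A+B$, where the entries of $B$ are $O((2^{b_{i+1}}Q_{b_{i+1}})^{-1})$. By (2.3) and (4.3), this changes $\xi_i$ negligibly in $L^1$. By (4.4) and (4.6) on the product space, the change is negligible in $L^2(dA\,dx)$. So the change in $\zeta_i$ is negligible in $L^1(dA)$. The analogue of (2.6) on $\mathbb T^{mn}$ gives the first claim.

For the second claim write $b=b_i$, $g=g_i$, $R=R_i$ and $w=w(R)$. Put
$$\Phi(r,y)=\sum_q\int_{\mathbb T^m}\chi_q^R(x)\,\chi^R_{q+r}(x-y)\,dx,\qquad\Pi(A)=\sum_{r\ne0}\Phi(r,Ar).$$
Expanding $\|X_R\|_2^2$ shows that $\zeta_i-\Pi$ is a constant of polynomial size. So we may work with $\Pi$, whose $L^{5/4}$ norm is of polynomial size by (5.1). Note that $\Phi\ge0$ and $\sum_r\int\Phi(r,y)\,dy\ll w^2$.

*Step 1: smoothing in $A$.* Let $B$ be uniform in $[-\beta,\beta]^{mn}$, where $\beta=2^{-b}/Q_{b+g/2}$. Let $\widetilde\Pi(A)$ be the average of $\Pi(A+B)$ over $B$.

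The $L^1$ norm of $\mathbb E(\widetilde\Pi-\Pi\mid\mathcal A_i)$ is at most twice the integral of $\Pi$ over the $\beta$-neighbourhood of the boundaries of the cubes. This set has measure $O(2^{-cg})$, so the integral is negligible by Hölder's inequality.

It remains to show that $\widetilde\Pi-\mathbb E\Pi$ is negligible in $L^1$. By Hölder's inequality again, we may restrict to $(b,g)$-regular $A$.

*Step 2: shifting $r$.* The point $Ar$ is uniform for $r\neq0$. So for $u\in\mathcal U$, Lemma 2.3 ii) gives
$$\mathbb E\Big|\Pi(A)-\sum_{r\ne0}\Phi(r-u,Ar)\Big|\le\sum_r\int|\Phi(r,y)-\Phi(r-u,y)|\,dy\ll w^2\,2^{-cg}.$$
Put $\rho=Q_{b+3g/4}$. Since $v(q)\ll w2^{-(b+g)m}$ for $q\in R$,
$$\sum_{|r|_\infty\le\rho}\int\Phi(r,y)\,dy\ll w\cdot\rho^n\cdot w2^{-(b+g)m}\le w^2\,2^{-cg}.\tag{5.2}$$
Hence, up to a negligible error in $L^1$, the function $\widetilde\Pi(A)$ is the average over $u\in\mathcal U$ and $B$ of
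$$\sum_{|r|_\infty>\rho}\Phi\big(r,\ A(r+u)+B(r+u)\big).\tag{5.3}$$

*Step 3: equidistribution.* Let $z$ be uniform in $[0,2^{-b})^m$ and independent of $B$ and $u$. For $|r|_\infty>\rho$ and fixed $u$, the laws of $B(r+u)$ and $Br+z$ differ in total variation by
$$O\Big(\frac{|u|}{|r|}+\frac{2^{-b}}{\beta|r|}\Big)=O(2^{-cg}).$$
To see this, choose $j$ with $|r_j|=|r|_\infty$, and condition on $z$ and on all columns of $B$ except the $j$-th. The two laws are then uniform on cubes of sides $2\beta|r_j+u_j|$ and $2\beta|r_j|$, whose centres differ by $O(\beta|u|+2^{-b})$.

Since $A(r+u)$ is uniform, replacing $B(r+u)$ by $Br+z$ changes the average of (5.3) by $O(w^22^{-cg})$ in $L^1$. For regular $A$, the random point $Au+z$ has density $1+O(2^{-cg})$ on $\mathbb T^m$, by (2.5). The new average is therefore
$$\big(1+O(2^{-cg})\big)\sum_{|r|_\infty>\rho}\int\Phi(r,y)\,dy.$$
By (5.2), this differs negligibly from $\mathbb E\Pi$. ∎

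### 5.2. Proof of Theorem 1.1

The functions $\Delta_i=\mathbb E(\zeta_i\mid\mathcal A_{i+1})-\mathbb E(\zeta_i\mid\mathcal A_i)$ are martingale differences on $\mathbb T^{mn}$. By (5.1) and Theorem 2.5 with $p=5/4$, we have $\sum_{i<I}\Delta_i=o(U_I^{1-4\varepsilon/5})$ for almost every $A$. By Lemma 5.1, the series $\sum_i|\zeta_i-\mathbb E\zeta_i-\Delta_i|$ converges almost everywhere.

By (2.2), (4.1) and (4.2),
$$\sum_{i<I}\mathbb E\zeta_i=\sum_{i<I}\sum_{q\in R_i}\big(v(q)-v(q)^2\big)=\Psi(T)+O\big(U_I^{1-\varepsilon/4}\big).$$
So $S_I=\Psi(T)+O(\Psi(T)^{1-\varepsilon/4})$ for almost every $A$. Lemma 4.1 and (4.5) now give $\sigma_A(T)^2=\Psi(T)+O(\Psi(T)^{1-\varepsilon/16})$, and Proposition 4.2 shows that $(A,\psi)$ is Gaussian. ∎

### 5.3. Proof of Theorem 1.2

Here $V_k\asymp k^\gamma$ and $\Psi(Q_K)\asymp K^{1+\gamma}$. We first bound the variance of one tile.

Fix $1<\gamma'<\gamma$, and put $H=k^{\gamma'/d}$ and $L=V_k^{1/d}$. For large $k$, choose an integer $j=j(k)\ge0$ with
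$$2^j\psi(Q_k)\asymp Q_k/Q_j\asymp L.$$
By Lemma 2.2 i), almost every $A$ satisfies $\alpha_{j(k)}\le H$ and $\alpha_k\le k$ for all large $k$.

Let $z$ and $u$ be independent and uniform in $[0,H2^{-j}]^m$ and $\{1,\dots,\lceil HQ_j\rceil\}^n$. If $\alpha_j\le H$, then every non-zero $h\in\mathbb Z^m$ either has $|h|_\infty\ge2^j/H$, or has $A^\intercal h$ at distance at least $1/(HQ_j)$ from $\mathbb Z^n$ in the maximum norm. In both cases the mean of $\exp(2\pi i\,h\cdot(z+Au))$ has modulus at most $1/2$. By Parseval's identity,
$$\|Y_k\|_2^2\le\Theta_k(A):=\operatorname*{mean}_{z,u}\ \|Y_k(\cdot+z+Au)-Y_k\|_2^2.$$

Apply (2.2) to $f_q=\chi_{q+u}^{\{k\}}(\cdot+z)-\chi_q^{\{k\}}$, which satisfies $\|f_q\|_2^2=\|f_q\|_1$. Lemma 2.1 gives
$$\mathbb E\Theta_k\ll V_kH/L\ll k^{\gamma-\eta},\qquad\eta=(\gamma-\gamma')/d>0.$$
So $\sum_kk^{-1-\gamma+\eta/2}\Theta_k$ converges almost everywhere, and
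$$\sum_{k<K}\|Y_k\|_2^2\ll K^{1+\gamma-\eta/2}.\tag{5.4}$$

Next, $a^k\Omega_k$ is covered by $O(V_k)$ unit cubes, so Lemma 2.2 iii) gives $\|Y_k\|_\infty\ll V_k\alpha_k^d\ll k^{\gamma+d}$. Let $l-k\ge C\log l$ with $C$ large, and put $g=\lfloor(l-k)/2\rfloor$ and $b=k+g$. Then $A$ is $(b,g)$-regular for large $l$, and Lemma 2.3 gives
$$\langle Y_k,Y_l\rangle=\langle Y_k-P_bY_k,Y_l\rangle+\langle Y_k,P_bY_l\rangle\ll l^{O(1)}2^{-cg}\ll l^{-3}.$$
These pairs contribute $O(1)$ to the variance. For the remaining pairs we use the Cauchy–Schwarz inequality and (5.4). Thus $\sigma_A(Q_K)^2\ll K^{1+\gamma-\eta/2}\log K=o(\Psi(Q_K))$. ∎

## 6. A Central Limit Theorem for Badly Approximable Matrices

Let $A$ be badly approximable. By Dani's correspondence [Da], the lattices $\Lambda_k$ with $k\ge0$ lie in a compact set $\mathcal K$ of unimodular lattices. In particular $\alpha_k\ll1$. In both parts of Theorem 1.3 we have $V_k\ll1$, so (1.5) holds with $\delta=1/2$.

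### 6.1. Admissibility

There is $c_0>0$ such that
$$\operatorname{dist}(Aq-Aq',\mathbb Z^m)\ge2c_02^{-l}\qquad\text{for distinct }q,q'\text{ of level at most }l.\tag{6.1}$$
Let $\prec$ order $\mathbb Z^n$ by increasing norm, with ties broken arbitrarily. Write $q\to q'$ if $q\prec q'$ and the open balls of radii $\psi(|q|)$ and $\psi(|q'|)$ about $Aq$ and $Aq'$ meet in $\mathbb T^m$.

Put $r=\psi(|q|)$. By (6.1), the number of $q'$ of level $l$ with $q\to q'$ is zero if $2^lr\le c_0$, and is $O((2^lr)^m)$ otherwise. So for a run $R$ of bounded weight,
$$\sum_{q'\in R,\ q\to q'}v(q')\ll v(q).$$
With all vectors ranging over $R$, it follows that
$$\int\binom{X_R}2\le\sum_{q\to q'}v(q')\ll1,\qquad\int\binom{X_R}3\le\sum_{q\to q'\to q''}v(q'')\ll1.$$
Hence $\|Y_R\|_3\ll1$.

All units now have bounded weight. So (4.4) holds without the average over $A$, and (A2) follows. Also $U_i\asymp i^{1+\varepsilon}$ and $\|\xi_i'\|_2\ll g_i\ll i^{\varepsilon/4}$, which gives (A3). Condition (A1) holds because $\alpha_k\ll1$. Thus $A$ is admissible, and by Proposition 4.2 it only remains to estimate the variance.

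### 6.2. Proof of Theorem 1.3 i)

Put $\epsilon_k=\sup_{l\ge k}V_l$, which tends to $0$. Fix $q$ of a large level $k$, and let $r=\psi(|q|)$. For $l\ge k$, let $C_l$ be the sum of the covariances of $\chi_q(\cdot-Aq)$ and $\chi_{q'}(\cdot-Aq')$ over all $q'\succ q$ of level $l$ with $|q'|<T$.

Suppose first that $2^lr\le c_0$, which includes the case $l=k$. Then each of these balls is disjoint from the ball about $Aq$, so
$$|C_l|\ll v(q)\min\big(\epsilon_k,(2^lr)^m\big).$$

Suppose next that $2^lr>c_0$, and put $L=(2^lr)^{m/d}\gg1$. The sum of the volumes of the intersections is
$$\int_{|y|<\psi(Q_l)}\#\{(p,q'):q'\in K_y,\ |A(q'-q)+p+y|<r\}\,dy,$$
where $K_y$ is the set of $s\in\mathbb R^n$ of level $l$ with $|s|<T$ and $\psi(|s|)>|y|$. This set is a difference of two balls.

Choose $j\ge0$ with $2^jr\asymp Q_l/Q_j\asymp L$. By Lemma 2.2 iii) for $\Lambda_j$, the integrand is $v(q)\operatorname{Vol}K_y+O(L^{d-1})$. Replacing $\operatorname{Vol}K_y$ by $\#(K_y\cap\mathbb Z^n)$ costs $O(r^mQ_l^{n-1})=O(L^{d-1})$. After this replacement, the main term integrates to $v(q)\sum_{q'}v(q')$. Therefore
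$$|C_l|\ll2^{-lm}V_lL^{d-1}\ll v(q)\,\epsilon_k\,(2^lr)^{-m/d}.$$

Summing over $l$ gives $\sum_l|C_l|\ll v(q)\epsilon_k^{1/2}$, uniformly in $T$. Summing over $q$ gives $\sigma_A(T)^2\sim\Psi(T)$. So $(A,\psi)$ is Gaussian.

Now let $A$ be a matrix that is not badly approximable. By Kurzweil's theorem there is a non-increasing $\psi_0$, with $\sum_kV_k=\infty$, for which $N_T(A,x)$ stays bounded on a set of $x$ of positive measure. For each fixed $\eta>0$ the series $\sum_k\min(V_k,\eta)$ diverges. So if $\eta(t)$ decreases to $0$ slowly enough, the function
$$\psi(t)=\min\big(\psi_0(t),\ \eta(t)t^{-n/m}\big)$$
still has $\Psi(T)\to\infty$. For this $\psi$, the quotient $(N_T-\Psi(T))/\Psi(T)^{1/2}$ tends to $-\infty$ on a set of positive measure. Hence $(A,\psi)$ is not Gaussian. ∎

### 6.3. The Upper Bound for the Variance at the Critical Exponent

Let $A$ again be badly approximable, and let $\psi(t)=\kappa t^{-n/m}$. Then $a^k\Omega_l=\Omega_{l-k}$ for all $k,l\in\mathbb Z$. For a unimodular lattice $\Lambda$, put
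$$F_l^\Lambda(z)=\#\big((\Lambda+z)\cap\Omega_l\big)-\operatorname{Vol}\Omega_0,\qquad z\in\mathbb R^d/\Lambda.$$
From now on, norms and inner products refer to the Haar probability measure on $\mathbb R^d/\Lambda$. The function $F_l^\Lambda$ has mean zero. Since $\Omega_0$ has Lipschitz boundary,
$$\|F_l^\Lambda(\cdot+(y,s))-F_l^\Lambda\|_1\ll2^l|y|+|s|/Q_l,\tag{6.2}$$
uniformly in $\Lambda$ and $l$.

Write $F_l=F_l^{\Lambda_0}$, so that $F_l(z)=F_{l-k}^{\Lambda_k}(a^kz)$. By compactness of $\mathcal K$, the $F_l$ with $l\ge0$ are uniformly bounded, and so are the $Y_l$.

The cube $[0,1)^d$ is a fundamental domain for $\Lambda_0$. By (2.4), the functions $F_l(-x,s)$ and $Y_l(x)$ differ on it by $O(1/Q_l)$ in $L^1$, and hence by $O(Q_l^{-1/2})$ in $L^2$. If $T$ has level $K$, it follows that
$$\sigma_A(T)=\|F\|_2+O(1),\qquad F=\sum_{l=0}^KF_l.$$
As $\Psi(T)\asymp K$, we must show that $\|F\|_2^2\asymp K$.

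Let $0\le k\le l$, and let $G$ and $G'$ be arbitrary translates of $F_k$ and $F_l$. Put $j=\lfloor(k+l)/2\rfloor$. By Lemma 2.2 ii), $\Lambda_0$ has a fundamental domain on which $|y|\ll2^{-j}$ and $|s|\ll Q_j$. For $(y,s)$ in this domain, (6.2) gives
$$\langle G(\cdot+(y,s)),G'\rangle=\langle G(\cdot+(y,0)),G'(\cdot-(0,s))\rangle=\langle G,G'\rangle+O(2^{-c(l-k)}).$$
The left side has average zero over the domain. Thus
$$|\langle G,G'\rangle|\ll2^{-c(l-k)}.\tag{6.3}$$
In particular, $\|F\|_2^2\ll K$.

### 6.4. The Lower Bound for the Variance

We show that the jumps of the counting function across the curved boundary of a tile cannot cancel. They are detected by a mixed second difference, which is small on all distant tiles.

Put $\omega(y,s)=m\log|y|+n\log|s|$, and consider the Lipschitz hypersurface
$$\Sigma=\{(y,s):\omega(y,s)=m\log\kappa,\ 1<|s|<Q_1\}$$
with surface measure $\nu$. It has the bi-Lipschitz parametrization $(\theta,s)\mapsto(\kappa|s|^{-n/m}\theta,s)$, where $|\theta|=1$. So balls of radius $\eta$ have $\nu$-measure $O(\eta^{d-1})$, and the projections of $\nu$ to $\mathbb R^m$ and to $\mathbb R^n$ are absolutely continuous.

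At $\nu$-almost every point, $\omega$ is therefore differentiable, with
$$\nabla\omega(y,s)=\Big(\frac{m\nabla|y|}{|y|},\ \frac{n\nabla|s|}{|s|}\Big).\tag{6.4}$$
The gradient of a norm has dual norm $1$, so both components are non-zero. Fix coordinate vectors $y_0$ and $s_0$ such that $\nabla\omega\cdot(y_0,0)$ and $\nabla\omega\cdot(0,s_0)$ are both non-zero on a set of positive $\nu$-measure. Define
$$\mathcal D_\eta G(z)=G(z+\eta(y_0,s_0))-G(z+\eta(y_0,0))-G(z+\eta(0,s_0))+G(z).$$
By (6.2),
$$\|\mathcal D_\eta F_l^\Lambda\|_1\ll\eta\min(2^l,1/Q_l)\le\eta\,2^{-c|l|}.\tag{6.5}$$

**Lemma 6.1.** *There is $\lambda>0$ such that for every $\Lambda\in\mathcal K$ and every integer $L\ge1$, the function $G=\sum_{|l|\le L}F_l^\Lambda$ satisfies*
$$\liminf_{\eta\to0}\eta^{-1}\|\mathcal D_\eta G\|_1\ge\lambda.$$

*Proof.* We claim that $\nu$-almost every $z=(y,s)$ has the following properties for all $\ell=(\ell_1,\ell_2)\in\Lambda$.

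(a) We have $|s+\ell_2|\notin\{Q_{-L},Q_{L+1}\}$, and the norms are differentiable at $y+\ell_1$ and $s+\ell_2$.

(b) If $\omega(z+\ell)=\omega(z)$, then $\nabla\omega(z+\ell)$ is a positive multiple of $\nabla\omega(z)$.

Property (a) follows from the absolute continuity of the projections of $\nu$.

For (b), recall that the derivative of a Lipschitz function vanishes almost everywhere on each of its level sets. Apply this in local coordinates on $\Sigma$. At almost every $z$ with $\omega(z+\ell)=\omega(z)$, both gradients are then normal to $\Sigma$, and hence proportional.

Suppose that $\nabla\omega(z+\ell)=-t\nabla\omega(z)$ with $t>0$. Taking dual norms in (6.4) gives $|y|=t|y+\ell_1|$ and $|s|=t|s+\ell_2|$. The equality $\omega(z+\ell)=\omega(z)$ then forces $t=1$. So $y$ is a zero of the Lipschitz function $|y+\ell_1|-|y|$, and the gradient of this function at $y$ is $-2\nabla|y|\ne0$. Such $y$ form a Lebesgue null set. This proves (b).

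Fix $z$ satisfying (a) and (b), and put $H_z(z')=\mathbf 1(\nabla\omega(z)\cdot z'<0)$. Only finitely many $\ell$ contribute to $G$ near $z$. Each contribution is either locally constant or, by (b), jumps in the same direction as that of $\ell=0$. So there are a constant $C_z$ and an integer $j_z\ge1$ such that, for almost every $z'$,
$$G(z+\eta z')\to C_z+j_zH_z(z'),\qquad(\mathcal D_\eta G)(z+\eta z')\to j_z\,\mathcal D_1H_z(z')$$
as $\eta\to0$. By Fatou's lemma,
$$\liminf_{\eta\to0}\int_\Sigma\int_{|z'|_\infty\le1}|(\mathcal D_\eta G)(z+\eta z')|\,dz'\,d\nu(z)\ \ge\ \int_\Sigma\int_{|z'|_\infty\le1}|\mathcal D_1H_z(z')|\,dz'\,d\nu(z).$$

The right side does not depend on $\Lambda$ or $L$. It is positive, because $\mathcal D_1H_z$ jumps across the hyperplane $\nabla\omega(z)\cdot z'=0$ whenever $\nabla\omega(z)\cdot(y_0,0)$ and $\nabla\omega(z)\cdot(0,s_0)$ are both non-zero.

The double integral on the left is $O(\eta^{-1})$ times the integral of $|\mathcal D_\eta G|$ over a fixed bounded neighbourhood of $\Sigma$. This neighbourhood projects to $\mathbb R^d/\Lambda$ with multiplicity bounded in terms of $\mathcal K$. The lemma follows. ∎

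*Proof of Theorem 1.3 ii).* By (6.5), we can fix $L$ such that $\sum_{|l|>L}\|\mathcal D_\eta F_l^\Lambda\|_1\le\lambda\eta/4$ for all $\eta$ and $\Lambda$. By Lemma 6.1, every $\Lambda\in\mathcal K$ has an $\eta\in(0,1]$ with
$$\Big\|\mathcal D_\eta\sum_{|l|\le L}F_l^\Lambda\Big\|_1>\lambda\eta/2.$$
For fixed $\eta$, the left side is continuous in $\Lambda$ by dominated convergence. By compactness, we may therefore always take $\eta\ge\eta_0$ for some fixed $\eta_0>0$.

Let $\eta_k$ be such a value for $\Lambda_k$. Let $\mathcal D^{(k)}$ be the mixed difference on $\mathbb R^d/\Lambda_0$ with increments $\eta_k2^{-k}y_0$ and $\eta_kQ_ks_0$, which corresponds to $\mathcal D_{\eta_k}$ under $a^k$. For $L\le k\le K-L$,
$$\|\mathcal D^{(k)}F\|_2\ge\|\mathcal D^{(k)}F\|_1\ge\lambda\eta_0/4=:\lambda_1.$$

By (6.5) and the boundedness of the $F_l$, we have $\|\mathcal D^{(k)}F_l\|_2\ll2^{-c|l-k|}$. So for a sufficiently large constant $L'$, the functions
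$$\phi_k=(\mathcal D^{(k)})^*\,\mathcal D^{(k)}\sum_{\substack{0\le l\le K\\|l-k|\le L'}}F_l\qquad(L\le k\le K-L)$$
satisfy $\langle F,\phi_k\rangle\ge\lambda_1^2/2$.

Each $\phi_k$ is a signed sum of boundedly many translates of functions $F_l$ with $|l-k|\le L'$. By (6.3), $\|\sum_k\phi_k\|_2^2\ll K$. For large $K$ it follows that
$$K\ll\Big\langle F,\sum_k\phi_k\Big\rangle\ll\|F\|_2\,K^{1/2}.$$
Together with Section 6.3, this gives $\sigma_A(T)^2\asymp K\asymp\Psi(T)$. Since $A$ is admissible, Proposition 4.2 completes the proof. ∎
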